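\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\F{{\mathfrak F}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tn}{\tilde{\nabla}}

\begin{document}

\title{Compatible metrics on a manifold and commuting endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of David and Strachan states that two almost compatible
metrics are compatible exactly when the difference of their
Levi-Civita connections satisfies a quadratic relation. A short,
self-contained proof is given here. The almost compatibility
condition is differentiated once, on two $1$-forms which are
parallel at a point, one for each metric. This exhibits the
obstruction to compatibility as a commutator. A short proof of
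the correspondence between weak quasi-homogeneous pencils and weak
$\F$-manifolds is also given. Neither proof uses the Koszul
formula or the Nijenhuis tensor.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Let $g$ and $\tg$ be pseudo-Riemannian metrics on a manifold $M$.
We regard them as maps $TM\to T^{*}M$, with inverses $g^{*}$ and
$\tg^{*}$, and we put $g_{\lambda}^{*}:=g^{*}+\lambda\tg^{*}$ for
constant $\lambda$. The Levi-Civita connections of $g$, $\tg$,
$g_{\lambda}$ are written $\nabla$, $\tn$, $\nabla^{\lambda}$, and
their curvatures $R$, $\tilde{R}$, $R^{\lambda}$, with
$R_{X,Y}=[\nabla_{X},\nabla_{Y}]-\nabla_{[X,Y]}$. The letters
$X,Y,Z$ stand for vector fields and $\alpha,\beta$ for $1$-forms,
and $\nabla\alpha$ is the map $X\mapsto\nabla_{X}\alpha$. A map
between $TM$ and $T^{*}M$ is called symmetric if the corresponding
bilinear form is.

Relations involving $g_{\lambda}$ are imposed wherever
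$g_{\lambda}^{*}$ is non-degenerate. At a given point this
excludes only finitely many $\lambda$. (In \cite{DS} it is assumed
that none is excluded.)

\begin{defn}\cite{mok}
The pair $(g,\tg)$ is almost compatible if
\begin{equation}\label{almost}
g_{\lambda}^{*}\nabla^{\lambda}\alpha
=g^{*}\nabla\alpha+\lambda\tg^{*}\tn\alpha
\end{equation}
for all $\alpha$ and $\lambda$. It is compatible if, in addition,
$$
g_{\lambda}^{*}R^{\lambda}_{X,Y}\alpha
=g^{*}R_{X,Y}\alpha+\lambda\tg^{*}\tilde{R}_{X,Y}\alpha
$$
for all $X$, $Y$, $\alpha$ and $\lambda$.
\end{defn}

These notions arise from bi-Hamiltonian structures of hydrodynamic
type; see \cite{survey} for a survey. For flat pencils, Dubrovin
\cite{dubrovin} found the algebraic identities satisfied by
$\nabla-\tn$ and used them to construct Frobenius manifolds.
Mokhov \cite{mok} removed the flatness assumption and
characterized almost compatibility. He also showed that it implies
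compatibility when $g^{*}\tg$ has distinct eigenvalues, but not in
general. The exact condition was found by David and Strachan and
is the central result of \cite{DS}. It is Theorem 7 in the arXiv
version of that paper, whose numbering we use, and Theorem
\ref{main} below.

The aim of this paper is to give a simpler proof of that theorem.
The proof in \cite{DS} uses the Koszul formula to pass from
(\ref{almost}) to the vanishing of a Nijenhuis tensor, and again
to pass from there to an identity for $\nabla-\tn$. It then
expands a seven-term curvature formula in powers of $\lambda$ and
regroups the resulting eight terms. The later paper \cite{DS2}
quotes the theorem from \cite{DS}, and we know of no other proof
for arbitrary metrics. A related expansion of curvature, for a
family built from two flat connections, appears in
\cite[Section 2.5]{LW}.

The idea used here is that the obstruction to compatibility is
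tensorial in two $1$-forms, so that at a given point the first may
be taken $\tn$-parallel and the second $\nabla$-parallel. Apart
from the curvatures, only two terms of the exterior derivative of
(\ref{almost}) then survive, and they form a commutator.

The paper is organized as follows. Section 2 recalls, with its
proof, a lemma of Mokhov. Section 3 proves the main theorem, and
these two sections depend on nothing else. In Section 4 the
theorem is restated in terms of commuting endomorphisms. Section 5
treats its principal application in \cite{DS}, the correspondence
with weak $\F$-manifolds. There the long computation in
\cite[Lemma 18 and Proposition 19]{DS} is replaced by a direct
check that a certain connection is metric. The Appendix recovers
Mokhov's result on the semi-simple case.

\section{Almost compatible metrics}

For any connection $\nabla'$ on $M$, the map
$\nabla'\alpha-\tn\alpha$ depends only on the pointwise value of
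$\alpha$. Since $\tn$ is torsion free, this map is symmetric for
all $\alpha$ exactly when $\nabla'$ is torsion free. In particular
$$
S_{\alpha}:=\nabla\alpha-\tn\alpha\ :\ TM\longrightarrow T^{*}M
$$
is symmetric and tensorial in $\alpha$. The next Lemma and its
proof are those of \cite[Lemma 3.1]{mok}, written without indices.

\begin{lem}\label{ac}
The pair $(g,\tg)$ is almost compatible if and only if, for all
$\alpha$,
\begin{equation}\label{swap}
g^{*}S_{\alpha}\tg^{*}=\tg^{*}S_{\alpha}g^{*}.
\end{equation}
\end{lem}

\begin{proof}
Define a connection $\nabla'$ by
$g_{\lambda}^{*}\nabla'\alpha:=g^{*}\nabla\alpha+\lambda\tg^{*}\tn\alpha$.
It preserves $g_{\lambda}^{*}$, because
$$
g_{\lambda}^{*}(\nabla'_{X}\alpha,\beta)+g_{\lambda}^{*}(\alpha,\nabla'_{X}\beta)
=Xg^{*}(\alpha,\beta)+\lambda X\tg^{*}(\alpha,\beta).
$$
Hence (\ref{almost}) holds exactly when $\nabla'$ is torsion free,
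that is, when
$$
g_{\lambda}^{*}(\nabla'\alpha-\tn\alpha)g_{\lambda}^{*}
=g^{*}S_{\alpha}g^{*}+\lambda\,g^{*}S_{\alpha}\tg^{*}
$$
is symmetric for all $\alpha$. The first summand is symmetric, and
the transpose of $g^{*}S_{\alpha}\tg^{*}$ is
$\tg^{*}S_{\alpha}g^{*}$.
\end{proof}

\section{Compatible metrics}

\begin{thm}\label{main}\cite[Theorem 7]{DS}
For an almost compatible pair $(g,\tg)$ the following are
equivalent:
\begin{enumerate}
\item[(i)] the pair is compatible;
\item[(ii)] $g^{*}(S_{\alpha}Y,S_{\beta}X)=g^{*}(S_{\alpha}X,S_{\beta}Y)$
for all $\alpha,\beta,X,Y$;
\item[(iii)] $\tg^{*}(S_{\alpha}Y,S_{\beta}X)=\tg^{*}(S_{\alpha}X,S_{\beta}Y)$
for all $\alpha,\beta,X,Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Define $\Delta:TM\to T^{*}M$, which is tensorial in $\alpha$ and
$\beta$, by
$$
(\Delta X)(Y):=g_{\lambda}^{*}(R^{\lambda}_{X,Y}\alpha,\beta)
-g^{*}(R_{X,Y}\alpha,\beta)-\lambda\tg^{*}(\tilde{R}_{X,Y}\alpha,\beta).
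$$
Since $S_{\alpha}$ and $S_{\beta}$ are symmetric, the three
statements say respectively that
$$
\Delta=0,\qquad
S_{\alpha}g^{*}S_{\beta}=S_{\beta}g^{*}S_{\alpha},\qquad
S_{\alpha}\tg^{*}S_{\beta}=S_{\beta}\tg^{*}S_{\alpha},
$$
for all $\alpha$, $\beta$ and $\lambda$.

As $\nabla$ is metric, the $1$-form
$\theta(X):=g^{*}(\nabla_{X}\alpha,\beta)$ satisfies
\begin{equation}\label{dtheta}
d\theta(X,Y)=g^{*}(R_{X,Y}\alpha,\beta)
+g^{*}(\nabla_{Y}\alpha,\nabla_{X}\beta)
-g^{*}(\nabla_{X}\alpha,\nabla_{Y}\beta).
\end{equation}
The same holds for the $1$-forms $\tilde{\theta}$ and
$\theta^{\lambda}$ built from $\tg$ and $g_{\lambda}$. By
(\ref{almost}) we have
$\theta^{\lambda}=\theta+\lambda\tilde{\theta}$, and so
$d\theta^{\lambda}=d\theta+\lambda\,d\tilde{\theta}$.

Fix a point $p$, and choose $\alpha$ and $\beta$, with any
prescribed values at $p$, so that
$$
\tn\alpha=0\quad\text{and}\quad\nabla\beta=0\qquad\text{at }p.
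$$
From now on we work at $p$. The maps
$a:=\nabla^{\lambda}\alpha=\nabla^{\lambda}\alpha-\tn\alpha$ and
$b:=\nabla^{\lambda}\beta=\nabla^{\lambda}\beta-\nabla\beta$ are
symmetric, all three connections being torsion free. By
(\ref{almost}),
$$
g_{\lambda}^{*}a=g^{*}S_{\alpha},\qquad
g_{\lambda}^{*}b=-\lambda\tg^{*}S_{\beta}.
$$
The last two terms of (\ref{dtheta}) vanish both for $g$ and for
$\tg$. Thus $d\theta^{\lambda}=d\theta+\lambda\,d\tilde{\theta}$
reduces to
$(\Delta X)(Y)=g_{\lambda}^{*}(aX,bY)-g_{\lambda}^{*}(aY,bX)$,
that is, to $\Delta=bg_{\lambda}^{*}a-ag_{\lambda}^{*}b$.
Therefore
\begin{equation}\label{comm}
g_{\lambda}^{*}\Delta=[g_{\lambda}^{*}b,\,g_{\lambda}^{*}a]
=\lambda\,[g^{*}S_{\alpha},\,\tg^{*}S_{\beta}].
\end{equation}
Applying (\ref{swap}) to the first, or to the second, term of the
last commutator gives
\begin{equation}\label{final}
g_{\lambda}^{*}\Delta
=\lambda\,\tg^{*}\left(S_{\alpha}g^{*}S_{\beta}-S_{\beta}g^{*}S_{\alpha}\right)
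=\lambda\,g^{*}\left(S_{\alpha}\tg^{*}S_{\beta}-S_{\beta}\tg^{*}S_{\alpha}\right).
\end{equation}
Since $g_{\lambda}^{*}$, $\tg^{*}$ and $g^{*}$ are invertible, and
$\lambda$ may be taken non-zero, the three statements are
equivalent.
\end{proof}

\noindent\textbf{Remark:} Comparing curvatures by means of
(\ref{dtheta}) is the computation behind the classical Gauss
equation. Here the sub-bundle is the diagonal of
$T^{*}M\oplus T^{*}M$, with ambient metric
$g^{*}\oplus\lambda\tg^{*}$ ($\lambda\neq0$) and connection
$\nabla\oplus\tn$. Up to notation, (\ref{final}) is also the
expression at which the expansion in \cite{DS} arrives.

\section{Multiplication on $T^{*}M$}

We now identify $T^{*}M$ with $TM$ by means of $\tg$, and write
$u,v,w$ for sections of either. The identification commutes with
$\tn$. The symbol $\nabla$ will always mean the connection on
$T^{*}M$, and Lie derivatives are taken before identifying. The
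map $\tg^{*}$ becomes the identity, while $g^{*}$ and $S_{u}$
become self-adjoint endomorphisms, the former being
$U:=g^{*}\tg$. Lemma \ref{ac} and Theorem \ref{main}(iii) now read
as follows.

\begin{cor}\label{commute}
The pair $(g,\tg)$ is almost compatible if and only if $U$
commutes with every $S_{u}$. It is compatible if and only if, in
addition, the $S_{u}$ commute with one another.
\end{cor}

The multiplication
$u\circ v:=\nabla_{g^{*}u}v-\tn_{g^{*}u}v$ of \cite{dubrovin,DS}
is $u\circ v=S_{v}Uu$. In particular $g(E)\circ v=S_{v}E$ for any
vector field $E$. The next Lemma is the algebraic part of
Dubrovin's construction; compare \cite[Lemma 21]{DS}.

\begin{lem}\label{algebra}
Let $(g,\tg)$ be compatible, and let $E$ be a vector field for
which $T:v\mapsto S_{v}E$ is invertible. Then
$u\cdot v:=u\circ T^{-1}v$ is commutative and associative, with
unity $e:=U^{-1}E$, and $\tg(u\cdot v,w)=\tg(u,v\cdot w)$.
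Moreover $U=E\cdot$, the field $E$ is invertible, and
\begin{equation}\label{S}
S_{u}X=E^{-1}\cdot Tu\cdot X.
\end{equation}
\end{lem}

\begin{proof}
We have $u\cdot v=C_{v}u$, where $C_{v}:=S_{T^{-1}v}U$. By
Corollary \ref{commute} the $C_{v}$ are self-adjoint and commute
with $U$ and with one another. Also $C_{v}e=S_{T^{-1}v}E=v$. Hence
$$
u\cdot v=C_{v}C_{u}e=C_{u}C_{v}e=v\cdot u,\qquad
(u\cdot v)\cdot w=C_{w}C_{u}v=C_{u}C_{w}v=u\cdot(v\cdot w).
$$
The invariance of $\tg$ is the self-adjointness of $C_{v}$. Next,
$Uv=UC_{v}e=C_{v}E=E\cdot v$, so $U^{-1}e$ is an inverse of $E$.
Finally $S_{u}=C_{Tu}U^{-1}$, which is (\ref{S}).
\end{proof}

\section{Quasi-homogeneous pencils and weak $\F$-manifolds}

The definitions below are those of \cite[Section 5]{DS}, which
extend those of \cite{dubrovin}. Throughout, $d$, $D$ and $k$ are
constants, and $VX:=\tn_{X}E$.

\begin{defn}\label{pencil}
Let $(g,\tg)$ be compatible. Let $E$ be a vector field such that
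$L_{E}g=(1-d)g$ and such that
$Tu:=\frac{d-1}{2}u+u(\tn E)$ is an automorphism of $T^{*}M$.
These data form
\begin{enumerate}
\item a weak quasi-homogeneous pencil of bi-degree $(d,D)$ if
$L_{E}\tg=D\tg$ and $Tu=g(E)\circ u$ for all $u$;
\item a quasi-homogeneous pencil of degree $d$ if $E=g^{*}df$ for
some function $f$, and $e:=\tg^{*}df$ satisfies $[e,E]=e$,
$L_{e}g^{*}=\tg^{*}$ and $L_{e}\tg^{*}=0$.
\end{enumerate}
\end{defn}

\begin{defn}\label{weakF}
The data $(M,\cdot,\tg,E)$ form a weak $\F$-manifold if:
\begin{enumerate}
\item[(a)] the multiplication $\cdot$ on $TM$ is commutative and
associative, with unity $e$, and $c(X,Y,Z):=\tg(X\cdot Y,Z)$ is
totally symmetric;
\item[(b)] $E$ is invertible, $L_{E}(\cdot)=k\,\cdot$,
$L_{E}\tg=D\tg$, and $T:=\frac{D+k}{2}-V$ is an automorphism;
\item[(c)] $(\tn_{X}c)(Y,Z,E)=(\tn_{E}c)(X,Y,Z)$ for all $X,Y,Z$.
\end{enumerate}
\end{defn}

The two operators called $T$ agree when $k=d+D-1$. Indeed
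$L_{E}\tg=D\tg$ says that the adjoint of $V$ is $D-V$, so that
$u(\tn E)=(D-V)u$.

\subsection{From weak $\F$-manifolds to pencils}

\begin{thm}\label{forward}\cite[Theorem 17]{DS}
On a weak $\F$-manifold define $g$ by $g^{*}\tg=E\cdot$. Then
$(g,\tg)$ is a weak quasi-homogeneous pencil of bi-degree
$(1+k-D,D)$. If $\tn e=0$ and $k=1$, then it is quasi-homogeneous
of degree $2-D$ near every point, and globally so when $M$ is
simply connected.
\end{thm}

Both this Theorem and its converse rest on the following
equivalence, which is due to David and Strachan
\cite[Proposition 19]{DS}.

\begin{prop}\label{key}
Assume (a) and (b) of Definition \ref{weakF}, and define $g$ by
$g^{*}\tg=E\cdot$. Then (c) holds if and only if (\ref{S}) does.
\end{prop}

\begin{proof}
The connection $\nabla'_{X}u:=\tn_{X}u+E^{-1}\cdot Tu\cdot X$ on
$T^{*}M$ is torsion free, since multiplication operators are
self-adjoint. So (\ref{S}) is equivalent to $\nabla'g^{*}=0$. From
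$g^{*}(u,v)=c(u,v,E)$ we get
$$
(\nabla'_{X}g^{*})(u,v)=(\tn_{X}c)(u,v,E)+c(u,v,VX)-c(Tu,v,X)-c(u,Tv,X).
$$
On the other hand, (b) gives $L_{E}c=(D+k)c$, that is,
$$
(\tn_{E}c)(u,v,X)+c(Vu,v,X)+c(u,Vv,X)+c(u,v,VX)=(D+k)\,c(u,v,X).
$$
As $T=\frac{D+k}{2}-V$, the two relations combine to give
\[
(\nabla'_{X}g^{*})(u,v)=(\tn_{X}c)(u,v,E)-(\tn_{E}c)(u,v,X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{forward}]
By Proposition \ref{key} every $S_{u}$ is a multiplication
operator, as is $U$. These all commute, so the pair is compatible
by Corollary \ref{commute}. Putting $X=E$ in (\ref{S}) gives
$g(E)\circ u=Tu$, and $g^{*}=(E\cdot)\tg^{*}$ gives
$L_{E}g^{*}=(k-D)g^{*}$. This proves the first claim.

Now let $\tn e=0$ and $k=1$. The $1$-form $\tg(e)$ is closed, so
it equals some $df$ locally, and globally if $M$ is simply
connected. Then $\tg^{*}df=e$ and $g^{*}df=E$. Applying $L_{E}$ to
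$e\cdot e=e$ gives $[e,E]=e$, whence $Ve=e$. Since $e$ is
parallel, $L_{e}=\tn_{e}$ on all tensors. Thus $L_{e}\tg^{*}=0$
and, by (c),
$$
(L_{e}g^{*})(u,v)=(\tn_{e}c)(u,v,E)+c(u,v,Ve)
=(\tn_{E}c)(e,u,v)+\tg^{*}(u,v).
$$
The term $(\tn_{E}c)(e,u,v)$ vanishes, because $e$ and
$c(e,-,-)=\tg$ are both parallel.
\end{proof}

\subsection{From pencils to weak $\F$-manifolds}

\begin{thm}\label{backward}\cite[Theorem 20]{DS}
For a weak quasi-homogeneous pencil, the multiplication
$u\cdot v:=u\circ T^{-1}v$ makes $(M,\cdot,\tg,E)$ a weak
$\F$-manifold, with unity $\tg^{*}g(E)$, $k=d+D-1$ and
$g^{*}\tg=E\cdot$. A quasi-homogeneous pencil is weak
quasi-homogeneous of bi-degree $(d,2-d)$; in this case $k=1$ and
the unity is $\tn$-parallel.
\end{thm}

\begin{proof}
Lemma \ref{algebra} gives (a), the unity, the invertibility of
$E$, the relation $g^{*}\tg=E\cdot$ and (\ref{S}). The remaining
checks are as in \cite{DS}. The local flow of $E$ rescales both
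metrics by constants, so it preserves $\nabla$ and $\tn$, and
hence $S$ and $T$. Written without identifications, the
multiplication on $TM$ is
$$
X\cdot Y=\tg^{*}S_{\beta}\,g^{*}\tg X,\qquad\beta=T^{-1}\tg Y.
$$
The factors $\tg^{*}$, $g^{*}$, $\tg$, $\tg$ have weights $-D$,
$d-1$, $D$, $D$ under $L_{E}$. So (b) holds with $k=d+D-1$, and
(c) follows from Proposition \ref{key}.

In a quasi-homogeneous pencil $E$ and $e$ are gradients for $g$
and $\tg$ respectively. Hence $L_{E}g=(1-d)g$ and $L_{e}\tg=0$
give $\nabla_{X}E=\frac{1-d}{2}X$ (for the Levi-Civita connection
of $g$ on vector fields) and $\tn e=0$. By the symmetry of
$S_{u}$,
$$
(S_{u}E)(X)=(S_{u}X)(E)=u(\tn_{X}E-\nabla_{X}E)=(Tu)(X).
$$
Also
$L_{E}\tg^{*}=L_{E}L_{e}g^{*}=L_{e}L_{E}g^{*}-L_{e}g^{*}=(d-2)\tg^{*}$.
So the pencil is weak quasi-homogeneous with $D=2-d$. Then $k=1$,
and the unity is $\tg^{*}g(E)=\tg^{*}df=e$.
\end{proof}

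The two constructions are mutually inverse. The metric $g$ is
recovered from $g^{*}\tg=E\cdot$, and the multiplication from
(\ref{S}), which gives $u\circ T^{-1}v=u\cdot v$.

\section*{Appendix: The semi-simple case}

For distinct eigenvalues the following statement is Mokhov's
\cite{mok}. The proofs in \cite{mok,DS} use diagonalizing
coordinates, which Corollary \ref{commute} makes unnecessary.

\begin{cor}
Let $(g,\tg)$ be almost compatible. Suppose that, on a dense
subset of $M$, the endomorphism $U$ has distinct eigenvalues or,
more generally, a cyclic vector. Then $(g,\tg)$ is compatible.
\end{cor}

\begin{proof}
At a point of that subset, any endomorphism commuting with $U$ is
a polynomial in $U$. Hence the $S_{u}$ commute with one another
there, and by continuity they do so everywhere.
\end{proof}

\begin{thebibliography}{9}

\bibitem{DS} David, L. and Strachan, I.A.B., {\em Compatible metrics on a
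manifold and non-local bi-Hamiltonian structures}, Int. Math. Res.
Not. (2004), no. 66, 3533--3557; arXiv:math/0404410.

\bibitem{DS2} David, L. and Strachan, I.A.B., {\em Dubrovin's duality for
$F$-manifolds with eventual identities}, Adv. Math. {\bf 226}
(2011), 4031--4060; arXiv:1006.0652.

\bibitem{dubrovin} Dubrovin, B., {\em Flat pencils of metrics and Frobenius
manifolds}, in {\sl Integrable systems and algebraic geometry}
(Kobe/Kyoto, 1997), 47--72, World Sci. Publishing, River Edge, NJ,
1998.

\bibitem{LW} Lorenzoni, P. and Wang, Z., {\em Generalised (bi-)Hamiltonian
structures of hydrodynamic type and (bi-)flat F-manifolds},
arXiv:2604.12819.

\bibitem{mok} Mokhov, O.I., {\em Compatible flat metrics}, J. Appl. Math.
{\bf 2} (2002), no. 7, 337--370; arXiv:math/0201224 (whose
numbering is used here).

\bibitem{survey} Mokhov, O.I., {\em Pencils of compatible metrics and
integrable systems}, Russian Math. Surveys {\bf 72} (2017), no. 5,
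889--937.

\end{thebibliography}

\end{document}
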